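\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem*{TheoremA}{Theorem \ref{main}}
\newtheorem*{TheoremB}{Theorem \ref{two}}
\newtheorem*{TheoremC}{Theorem \ref{sharp}}
\newtheorem*{TheoremD}{Theorem \ref{rote}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem*{claim}{Claim}

\title{Two-sided complexity bounds force discrete spectrum\\ beyond slope $3/2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be an infinite minimal subshift with word complexity $p$, and let $c$ and $C$ be the lower and upper limits of $p(q)/q$. Creutz and Pavlov proved that $X$ has discrete spectrum when $C<\frac43$, and later when $C<\frac32$. We prove that for every integer $N\ge3$, discrete spectrum follows from $c>1+\frac1{N+1}$ and $C<\frac32+\frac1{4N-2}$. Weak mixing examples show that this gives the exact threshold for every lower bound on $c$ in $(1,\frac43]$, and that the statement is false for $N=2$. We also prove that throughout the range $C<2$, one irrational continuous eigenvalue implies discrete spectrum. This fails for a subshift with $p(q)=2q$.
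\end{abstract}

\section*{Introduction}

A \textbf{subshift} is a closed set $X$ of bi-infinite sequences over a finite alphabet which is invariant under the shift $\sigma$. Its \textbf{word complexity} $p(q)$ is the number of words of length $q$ occurring in its points. We study infinite \textbf{minimal} subshifts, those in which every orbit is dense, through the two slopes
\[
c=\liminf_{q\to\infty}\frac{p(q)}q,\qquad C=\limsup_{q\to\infty}\frac{p(q)}q .
\]
Both are at least $1$, and both equal $1$ for Sturmian subshifts, which code irrational rotations. We ask which bounds on the slopes force $X$ to have \textbf{discrete spectrum}, that is, to be measurably isomorphic to a rotation of a compact abelian group. The closest earlier results are these.
\begin{enumerate}
\item If $C<\frac43$, then $X$ has discrete spectrum (Creutz and Pavlov \cite{CP1}).
\item If $C<\frac32$, then $X$ has an irrational continuous eigenvalue and is measurably isomorphic to its maximal equicontinuous factor (Creutz and Pavlov \cite{CP2}).
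\item There is a weak mixing $X$ with $C=\frac32$ and $c=1$ (\cite{CP1}).
\end{enumerate}
So $\frac32$ is the best possible bound on $C$ alone; see \cite{Cr} for a recent account of such thresholds. The pairs $(c,C)$ have been studied combinatorially by Heinis \cite{He} and Turki \cite{Tu}, but we know of no earlier criterion for discrete spectrum which uses both slopes.

We show that the obstruction at $\frac32$ is confined to $c=1$, and we find what replaces it when $c>1$. Put
\[
C_N=\frac32+\frac1{4N-2}=1+\frac N{2N-1},\qquad\text{so that}\quad C_2=\frac53,\quad C_3=\frac85,\quad C_4=\frac{11}7,\ \ldots
\]

\begin{TheoremA}
Let $N\ge3$ be an integer, and let $X$ be an infinite minimal subshift with $c>1+\frac1{N+1}$ and $C<C_N$. Then $X$ is uniquely ergodic, has an irrational continuous eigenvalue, and is measurably isomorphic to its maximal equicontinuous factor. In particular it has discrete spectrum.
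\end{TheoremA}

\begin{TheoremB}
Let $X$ be an infinite minimal subshift with $C<2$ which has an irrational continuous eigenvalue. Then the map from $X$ to its maximal equicontinuous factor is a measurable isomorphism.
\end{TheoremB}

The constants in both theorems are optimal.

\begin{TheoremC}
For each integer $N\ge2$ there is an infinite, minimal, uniquely ergodic, weak mixing subshift with $c=1+\frac1N$ and $C=C_N$. There is also one with $c>\frac43$ and $C<\frac53$, so Theorem \ref{main} is false for $N=2$.
\end{TheoremC}

\begin{TheoremD}
There is a minimal, uniquely ergodic subshift with $p(q)=2q$ for all $q\ge1$ which has an irrational continuous eigenvalue and does not have discrete spectrum.
\end{TheoremD}

Theorems \ref{main} and \ref{sharp} show that for every $c_0\in(1,\frac43]$,
\[
\min\{C : X \text{ minimal without discrete spectrum},\ c\ge c_0\}=C_N,
\qquad N=\Big\lfloor\frac1{c_0-1}\Big\rfloor .
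\]
The threshold is thus a step function of $c_0$, which descends to the value $\frac32$ of \cite{CP2} as $c_0\to1$. In particular, a minimal subshift with $C=\frac32$ has discrete spectrum unless $c=1$. We do not determine the threshold for $c_0>\frac43$; on $(\frac43,\frac32]$ our results place it in $[\frac85,\frac53]$. Theorem \ref{two} needs no bound on $c$. It implies that a totally minimal subshift with $C<2$ either has discrete spectrum or has no nonconstant continuous eigenfunction.

The plan of the proof of Theorem \ref{main} comes from \cite{CP1,CP2}: extract a sequence of two-letter substitutions from the Rauzy graphs (compare also \cite{Ab}), then show that their determinants grow exponentially more slowly than the lengths. Our substitutions are elementary factors of the kind of substitution used in those papers. The new work is the growth estimate, which uses both slopes and the integrality of the exponents. It yields an eigenvalue, and Theorem \ref{two} then takes the place of the mean almost periodicity argument of \cite{CP1}.

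Theorem \ref{two} is related to the Pisot conjecture. Its proof draws sequences as broken lines in the plane and uses that two such lines cannot cross without sharing a vertex. This picture is familiar from the two-letter case of the conjecture \cite{BD,HS}. Criteria for sequences of substitutions appear in \cite{BMST,BMNST}, under recurrence and balance hypotheses on the sequence; Theorem \ref{two} assumes a complexity bound and an eigenvalue instead. Remark 1.1 of \cite{BMNST} reports recently announced proofs of substitutive and S-adic forms of the Pisot conjecture. We have not examined these and do not use them.

\section{Definitions and preliminaries}

Throughout, $X$ is an infinite minimal subshift. We write $t^+=\max(t,0)$ and $t^-=\max(-t,0)$. A word of $X$ is \textbf{right-special} if it has at least two one-letter extensions to the right in $X$, and \textbf{left-special} if it has at least two to the left. We put $s(q)=p(q+1)-p(q)$, which is always positive. When every right-special word of length $q$ has exactly two extensions, $s(q)$ is the number of these words.

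An \textbf{irrational continuous eigenvalue} is a number $\lambda=\exp(2\pi i\theta)$, with $\theta\notin\mathbb Q$, such that $\phi\circ\sigma=\lambda\phi$ for some nonzero continuous $\phi$. The \textbf{maximal equicontinuous factor} is the compact group rotation through which all equicontinuous factors of $X$ pass. An ergodic measure is \textbf{weak mixing} if $1$ is its only measurable eigenvalue.

We use two classical theorems. A minimal subshift with $C<3$ has a unique invariant probability measure \cite{Bo}; this covers all subshifts below, and we call the measure $\mu$. A continuous real function on a minimal system whose ergodic sums are bounded equals $g\circ\sigma-g$ for some continuous $g$ \cite{GH}.

Let $w$ be a word of $X$. An integer $t$ is a \textbf{$w$-cut} of $x\in X$ if $x_{[t-|w|,t)}=w$. The interval between consecutive cuts is a \textbf{$w$-tile}, and the word it carries is its \textbf{type}. The possible types are the \textbf{return words} of $w$. For a return word $u$, define $\bar u$ by $wu=\bar uw$. The sequences of types form the \textbf{derived subshift} $X_w$, which is infinite and minimal. Lengths of words of $X_w$ are always measured in letters of $X$. A \textbf{run} of $v$ in $X_w$ is a maximal block $v^n$, and $n$ is its \textbf{exponent}. Exponents are bounded, by minimality.

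\begin{definition}
A word $w$ is a \textbf{marker} if it has exactly two return words $u,v$, these begin with different letters, and $\bar u,\bar v$ end with different letters. A marker is \textbf{simple} if $s(|w|)=1$ and $|u|+|v|=p(|w|+1)$.
\end{definition}

Markers are right-special, and a simple marker is a suffix of every longer right-special word. In a subshift on two letters the empty word is a simple marker.

\begin{lemma}\label{exists}
If $s(q)=1$, then there is a simple marker with length in $[q,q+p(q)]$.
\end{lemma}
\begin{proof}
By \cite[Lemma 2.8]{CP1}, some word $w$ with length in this range has exactly two right extensions and is both the only right-special and the only left-special word of its length. Consider the Rauzy graph whose vertices are the words of length $|w|$ and whose edges are the words of length $|w|+1$. It is strongly connected and branches only at $w$. It therefore consists of two loops which meet only at $w$, and these spell the return words.
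\end{proof}

\begin{lemma}\label{RS}
Let $w$ be a marker and $t\ge1$. The right-special words of $X$ of length $|w|+t$ which end in $w$ correspond bijectively to the right-special words $\omega_1\cdots\omega_r$ of $X_w$ with $|\omega_2\cdots\omega_r|<t\le|\omega_1\cdots\omega_r|$. Each has exactly two right extensions.
\end{lemma}
\begin{proof}
Every word of length $|w|+t$ ending in $w$ is a suffix of $w\omega_1\cdots\omega_r=\bar\omega_1\cdots\bar\omega_rw$ for some word of $X_w$ satisfying the length condition. Since $\bar u,\bar v$ end differently, reading this suffix from the right determines $\omega_r,\dots,\omega_1$ in turn. Since $u,v$ begin differently, the next letter and the next return word determine each other.
\end{proof}

For $\ell>|w|$ let $\rho_w(\ell)$ be the number of right-special words of length $\ell$ ending in $w$, and for $\ell\le|w|$ put $\rho_w(\ell)=1$. As $X_w$ is infinite, $\rho_w\ge1$. If $w$ is simple, then $s(\ell)=\rho_w(\ell)$ for $\ell\ge|w|$.

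Our eigenvalues all come from the following standard bounded discrepancy argument.

\begin{lemma}\label{eigen}
Let $w_0,w_1,\dots$ be markers, each a suffix of the next. Let $a_k,b_k$ be the return words of $w_k$, and $S_k=\min(|a_k|,|b_k|)$. Suppose that each $w_{k+1}$-tile consists of at most $K_k$ $w_k$-tiles. Let $\Delta_k$ be the absolute value of the determinant of the matrix counting the tiles $a_0,b_0$ in $a_k,b_k$. If all $\Delta_k$ are nonzero and $\sum_kK_k\Delta_k/S_k<\infty$, then $X$ has an irrational continuous eigenvalue.
\end{lemma}
\begin{proof}
Let $F$ be the indicator function of the set where a $w_0$-tile of type $a_0$ starts at $0$. Put $\theta=\int F\,d\mu$ and $f=F-\theta$. Write $f(a_k),f(b_k)$ for the ergodic sums of $f$ over $w_k$-tiles of these types. The vectors $(|a_k|,f(a_k))$ and $(|b_k|,f(b_k))$ have determinant $\pm|b_0|\Delta_k$. Since $\int f\,d\mu=0$, a combination of $f(a_k)$ and $f(b_k)$ with positive coefficients vanishes. So these two numbers are nonzero and of opposite signs, and both have modulus at most $|b_0|\Delta_k/S_k$.

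Any interval of integers splits into two pieces of $w_0$-tiles and, for each $k$, at most $2K_k$ whole $w_k$-tiles. The ergodic sums of $f$ are therefore bounded, and $f=g\circ\sigma-g$ with $g$ continuous. Then $\exp(-2\pi ig)$ has eigenvalue $\exp(2\pi i\theta)$. The nonzero numbers $f(a_k)\in\mathbb Z+\theta\mathbb Z$ tend to $0$, so $\theta$ is irrational.
\end{proof}

\section{Structure of subshifts with $C<3c/(1+c)$}

Only one operation on return words is needed, namely $(u,v)\mapsto(u,v^nu)$. We describe its effect on the function
\[
E(\ell)=p(\ell+1)-\ell,\qquad\text{which satisfies}\quad E(\ell)-E(\ell-1)=s(\ell)-1 .
\]

\begin{proposition}\label{structure}
Suppose that $C<3c/(1+c)$. Then there are markers $w_k$, with return words $u_k,v_k$, and integers $n_k\ge1$ such that $w_{k+1}=w_ku_k$ has return words $u_k$ and $v_k^{n_k}u_k$, and
\begin{equation}\label{nbound}
(n_k-1)|v_k|<|u_k|+|v_k| .
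\end{equation}
Put $q_k=|w_k|$, $r_k=q_k+(n_k-1)|v_k|$ and $e_k=|u_k|+|v_k|-q_k$. Then $e_{k+1}=e_k+r_k-q_k$, and for $\ell\ge q_0$,
\begin{equation}\label{formula}
E(\ell)=e_0+\sum_{i\ge0}\min\{r_i-q_i,\ (\ell-q_i)^+\}.
\end{equation}
\end{proposition}

\begin{lemma}\label{step}
Let $w$ be a marker with return words $u,v$, and suppose that all runs of $v$ have exponent $n$. Then $wu$ is a marker with return words $u$ and $v^nu$. Moreover $\rho_w-\rho_{wu}$ is the indicator function of the interval $(|w|,\,|w|+(n-1)|v|\,]$.
\end{lemma}
\begin{proof}
The word $uu$ occurs in $X_w$, which would otherwise be periodic. The $wu$-cuts are the right ends of the $w$-tiles of type $u$, so the return words of $wu$ are $u$ and $v^nu$. Their barred versions are $\bar u$ and $\bar u\bar v^n$, so $wu$ is a marker. In $X_w$ the word $u$ is right-special, and the right-special words ending in $v$ are exactly $v,\dots,v^{n-1}$. Now apply Lemma \ref{RS}.
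\end{proof}

We call the passage from $w$ to $wu$ a \textbf{step} with exponent $n$, and $|w|+(n-1)|v|$ its \textbf{peak}.

\begin{proof}[Proof of Proposition \ref{structure}]
Choose $\alpha<c-1$ and $\beta>C-1$ so close to these values that $\beta<\frac{1+2\alpha}{2+\alpha}$. The hypothesis implies $c<2$, so $s(q)=1$ infinitely often. By Lemma \ref{exists} there is a simple marker $w_0$ such that $\alpha\ell\le E(\ell)\le\beta\ell$ for all $\ell\ge q_0$. Note that $e_0=E(q_0)>0$.

Suppose that $w_1,\dots,w_k$ have been obtained by steps. The recursion for $e_i$ is immediate, and Lemma \ref{step} gives
\begin{equation}\label{partial}
E(\ell)=e_0+\sum_{i<k}\min\{r_i-q_i,\ (\ell-q_i)^+\}+\sum_{q_k<j\le\ell}(\rho_{w_k}(j)-1).
\end{equation}
In particular $e_k\ge E(q_k)\ge\alpha q_k$. Also
\begin{equation}\label{peak}
r_i=|v_i^{n_i}u_i|-e_i<|v_i^{n_i}u_i| ,
\end{equation}
so every peak is less than the length of the longer return word of any later marker.

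Let $u,v$ be the return words of $w_k$, and $T=|u|+|v|=q_k+e_k$. We claim that $X_{w_k}$ does not have two right-special words of length at least $T$, one ending in $u$ and the other in $v$. If it did, then $\rho_{w_k}\ge2$ on $(q_k,q_k+T]$ by Lemma \ref{RS}, and \eqref{partial} and \eqref{peak} would give
\[
\beta\ge\frac{E(q_k+T)}{q_k+T}\ge\frac{q_k+2e_k}{2q_k+e_k}\ge\frac{1+2\alpha}{2+\alpha}.
\]

If the runs of $v$ have more than one exponent, and $j$ is the least, then $uv^j$ is right-special. The same holds with $u,v$ exchanged. By the claim, one of the two return words, which we name $v_k$, has all its runs of the same exponent $n_k$. Lemma \ref{step} then supplies $w_{k+1}$. All sufficiently long right-special words of $X_{w_k}$ end in $u_k$, and $v_k^{n_k-1}$ is right-special, so the claim also gives \eqref{nbound}. Letting $k\to\infty$ in \eqref{partial} proves \eqref{formula}.
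\end{proof}

\begin{remark}\label{converse}
The proof of \eqref{formula} applies to every infinite sequence of steps which starts at a simple marker, whatever the values of $c$ and $C$.
\end{remark}

\section{Subshifts with $c>1+\frac1{N+1}$ and $C<C_N$ have discrete spectrum}

\begin{theorem}\label{main}
Let $N\ge3$ be an integer, and let $X$ be an infinite minimal subshift with $c>1+\frac1{N+1}$ and $C<C_N$. Then $X$ is uniquely ergodic, has an irrational continuous eigenvalue, and is measurably isomorphic to its maximal equicontinuous factor. In particular it has discrete spectrum.
\end{theorem}

Fix such $N$ and $X$. Proposition \ref{structure} applies, because $\frac{3c}{1+c}>1+\frac{N+3}{2N+3}>C_N$. Most of this section is devoted to the following estimate.

\begin{proposition}\label{decay}
The markers of Proposition \ref{structure} have a subsequence for which, in the notation of Lemma \ref{eigen}, $K_k$ is bounded, $\Delta_k\neq0$, and $\Delta_k/S_k\to0$ exponentially.
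\end{proposition}

Choose $\alpha>\frac1{N+1}$ and $\beta<\frac N{2N-1}$ with $\alpha\ell\le E(\ell)\le\beta\ell$ for all large $\ell$. We disregard finitely many initial steps whenever necessary. Constants depend only on $N,\alpha,\beta$.

Describe a marker by $(S,L,q,e)$, where $S<L$ are the lengths of its return words, $q$ is its length, and $e=S+L-q$. By \eqref{nbound}, a step in which $v$ is the longer word has exponent at most $2$. So there are three kinds of step, which send $(S,L,q,e)$ to
\[
\begin{array}{ll}
(S,\ L+S,\ q+S,\ e) & \text{(an \textbf{addition})},\\
(S,\ 2L+S,\ q+S,\ e+L) & \text{(a \textbf{doubling})},\\
(L,\ L+nS,\ q+L,\ e+(n-1)S) & \text{(a \textbf{switch} with exponent $n\ge1$)}.
\end{array}
\]
By \eqref{formula} we have $e\ge E(q)$, so every marker satisfies
\begin{equation}\label{A}
e\ge\alpha q,\qquad q<(N+1)e,\qquad 2S<(N+2)e .
\end{equation}
Call a step \textbf{exposed} if no earlier peak exceeds its own. If an exposed step changes $e$ to $\tilde e$, then evaluating \eqref{formula} at its peak gives
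\begin{equation}\label{B}
\tilde e\le\beta(q+\tilde e-e),\qquad\text{and hence}\qquad (N-1)\tilde e<N(q-e).
\end{equation}
For an exposed switch, \eqref{A} and \eqref{B} imply $\tilde e<q+\frac e{N-1}$, that is,
\begin{equation}\label{ylow}
q-nS>\tfrac{N-2}{N-1}\,e-S .
\end{equation}
A doubling has peak $q+L$ and is exposed by \eqref{peak}. For it, \eqref{B} and then \eqref{A} give
\begin{equation}\label{dbl}
(3N-2)e<q+(N-1)S,\qquad \frac eS<\frac{N-1}{3N-2-1/\alpha}<\frac{N-1}{2N-3}\le\frac23 .
\end{equation}
After a doubling $e>S$, so a switch must occur before the next doubling. By \eqref{A} there cannot be infinitely many consecutive additions.

The steps therefore fall into \textbf{blocks}, each ending with its only switch, whose exponent we denote by $n$. A block is a \textbf{doubling block} if it contains a doubling, and is \textbf{plain} otherwise. Its determinant has modulus $D=2n$ in the first case and $D=n$ in the second.

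We record which switches are exposed. Suppose that the switch preceding a block is taken from $(S_0,L_0,q_0,e_0)$, so that $S=L_0$ in the block. Its peak is less than $q_0+L_0+S_0$ by \eqref{nbound}, and all peaks before it are less than $S$ by \eqref{peak}. Hence the switch of a plain block is exposed if $n\ge2$. The switch of a doubling block is exposed if $nS>L$, where $L$ is taken just before the doubling.

To a block we attach its initial values $S,e$ and the numbers
\[
y=S-e,\qquad z=S_0-e_0,\qquad \Lambda=\min\{e,\ S-z^-/3\}.
\]
Then $q_0=S+z$, and each step of the block is taken at a length $q=jS+z>S$ with $j\ge2$ an integer. Primes will refer to the next block. If the switch is taken at length $q$, then $y'=q-nS$. The \textbf{gain} of the block is
\[
\gamma=\frac{\Lambda'}{D\Lambda}.
\]
Our aim is to show that products of consecutive gains grow exponentially.

\begin{lemma}\label{facts}
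The following hold for every block.
\begin{itemize}
\item[(a)] $e<2S$ and $-S/2<z<S$.
\item[(b)] The exponent $n$ and the number of steps are bounded, all lengths in the block are $O(S)$, and $\frac2{N+2}S\le\Lambda\le S$.
\item[(c)] If $N=3$, then $5e<3S$ or $2e<3(S+2z)$.
\end{itemize}
\end{lemma}
\begin{proof}
If the switch is exposed, then $y'>-S$ by \eqref{ylow}. Otherwise $n=1$, or there is a doubling at which $nS\le L<q$; in both cases $y'>0$. Thus $e'=S'-y'<2S'$, which proves the first bound. Clearly $z<S_0<S$. After a doubling block, $z'=S-e-L>-L>-S'/2$. After a plain block, $z'=y>-S$ and $S'>S-y$, so again $z'>-S'/2$. This proves (a).

Part (b) follows from (a), \eqref{A}, \eqref{nbound} and $L=q+e-S$, since there is at most one doubling and each step increases $q$ by at least $S$.

For (c), the preceding switch has peak $q_0+e-e_0<S+2z+e$, and earlier peaks are less than $S$. So $e\le E(\ell)<\frac35\ell$ for $\ell=\max(S,S+2z+e)$.
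\end{proof}

Consider a plain block whose switch is taken at $q=jS+z$. Then
\begin{equation}\label{plainrec}
e'=nS-y,\qquad y'=(j-n)S+z,\qquad z'=y,\qquad S'=e'+y' .
\end{equation}
It follows that
\begin{equation}\label{plainL}
\Lambda'=\begin{cases}ne+(n-1)y-(y')^- & \text{if } y\ge0,\\ nS+\min\{y^-,\ y'+\frac23y^-\} & \text{if } y<0.\end{cases}
\end{equation}
When $n=j$, inequality \eqref{B} reads
\begin{equation}\label{nj}
(N-n)S<(2N-1)y+Nz .
\end{equation}

\begin{lemma}\label{plain}
Every plain block satisfies $\Lambda'\ge n\Lambda+\frac23y^-$. If $z\le0$, then $n\le j$.
\end{lemma}
\begin{proof}
First suppose $n>j$. Then $n\ge3$, and \eqref{ylow} gives $z>\frac{N-2}{N-1}e\ge e/2$, which proves the last assertion. If the preceding switch had exponent at least $2$, then $e\ge e_0+S_0$, and the bound on $z=S_0-e_0$ would give $S_0>(2N-3)e_0$. This contradicts \eqref{A}, as $N\ge3$. So $e=e_0$ and $y>z>e/2$. By \eqref{ylow}, $(y')^-<y+e/2<(n-1)y$, and therefore $\Lambda'\ge ne\ge n\Lambda$.

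If $y'\ge0$, the inequality is immediate from \eqref{plainL}. There remains the case $n=j$ and $y'=z<0$. If $y<0$, then \eqref{nj} forces $n>N$, and
\[
\Lambda'=nS-z^-+\tfrac23y^-\ge n(S-z^-/3)+\tfrac23y^- .
\]
Now let $y\ge0$. If $(n-1)y\ge z^-$, then $\Lambda'\ge ne$. This condition holds when $n=3$, where \eqref{nj} gives $y>z^-/2$. It also holds when $n=2$, where \eqref{nj} and $S>2z^-$ give $y>\frac{3N-4}{2N-1}z^-\ge z^-$. So if it fails, then $n\ge4$ and $y<z^-/3$, and $\Lambda'=nS-y-z^-\ge n(S-z^-/3)$.
\end{proof}

The next lemma is the reason that the threshold is a step function.

\begin{lemma}\label{stretch}
There is $\delta>0$ such that among any $2N+8$ consecutive plain blocks, one has gain at least $1+\delta$.
\end{lemma}
\begin{proof}
Suppose that all the gains are less than $1+\delta$, with $\delta$ small. By Lemmas \ref{plain} and \ref{facts}(b), each block has $y^-=O(\delta S)$. By \eqref{plainL}, each block other than the last then has $n=1$ or $|y|=O(\delta S)$.

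A block with $n=1$ has $y'>S/2$, so the next block also has $n=1$, unless it is the last. Plain blocks with $n=1$ keep $e$ fixed and increase $q$ by more than $e/2$. By \eqref{A} at most $2N+2$ of them are consecutive. Hence the first three blocks all have $n\ge2$ and $|y|=O(\delta S)$.

In the second block, $y,z,y'$ are thus all $O(\delta S)$, and \eqref{plainrec} forces $n=j$. At its switch, \eqref{A} and \eqref{B} give
\[
\frac1n\ge\alpha-O(\delta)>\frac1{N+1},\qquad \frac n{2n-1}\le\beta+O(\delta)<\frac N{2N-1}.
\]
So $N<n<N+1$, which is impossible.
\end{proof}

\begin{lemma}\label{doubling}
There is $\delta>0$ such that every doubling block has gain at least $1+\delta$, apart from certain \textbf{exceptional} blocks when $N=4$. An exceptional block is immediately followed by one or two non-exceptional blocks with which it has total gain at least $1.01$.
\end{lemma}
\begin{proof}
Scale lengths so that $S=1$, and put $d=2e-1$. Let $q$ and $L=q+e-1$ be the values just before the doubling, which changes $e$ to $e+L=q+d$. The switch is taken at length $q+h$ for an integer $h\ge1$. Thus
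\[
e'=q+d+n-1,\qquad y'=q+h-n,\qquad z'=1-q-d<0,\qquad S'=2L+h,
\]
and
\begin{equation}\label{surplus}
\Lambda'-2ne=q-1-(n-1)d-\Big(\frac{q+d-1}3-y'\Big)^+ .
\end{equation}
As $\gamma\ge\Lambda'/(2ne)$ and $n$ is bounded, a positive constant lower bound for \eqref{surplus} gives $\gamma\ge1+\delta$. From \eqref{dbl}, and from \eqref{A} at the doubling and at the switch, we have
\begin{equation}\label{D}
N+(3N-2)d<2q<(N+1)(1+d),\qquad (2N-3)d\le1-\eta,\qquad h<Nq+(N+1)d
\end{equation}
for a constant $\eta>0$. In particular $q<\frac{N^2-1}{2N-3}$. If $n>L$, the switch is exposed, and \eqref{B} and \eqref{ylow} become
\begin{equation}\label{D2}
(N-1)(n-1)<Nh-(N-1)q-(2N-1)d,\qquad y'>\tfrac{N-2}{N-1}(q+d)-1 .
\end{equation}

\medskip\noindent\textbf{Case 1:} $n\le L$.
Since $e<\frac23$, we have $e'\ge e+2n-1\ge\frac52ne$ and $S'+z'/3>\frac53L\ge\frac52ne$. So $\gamma\ge\frac54$.

\medskip\noindent\textbf{Case 2:} $n>L$ and $d\le0$.
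Here $e'-2ne\ge q-1=L-e>\frac12$. Using $y'>\frac12(q+d)-1$ and $q+d>1+e=\frac{3+d}2$, we also find
\[
S'+\frac{z'}3=n+y'+\frac23(q+d-1)>n+\frac1{12}+\frac7{12}d\ge2ne+\frac1{12}.
\]

From now on $n>L$ and $d>0$. We need two claims.

\begin{claim}
If $N=3$, then $d<\frac{13}{77}$ and $h\le6$.
\end{claim}
By \eqref{D} it suffices to show $q<\frac{23}{11}$, since then $d<\frac{13}{77}$ and $h<\frac{535}{77}<7$. We know that $q=j+z<\frac83$, so $j\in\{2,3\}$. If $j=3$, then $-\frac12<z<-\frac13$ and $e>\frac q4>\frac58$, contrary to Lemma \ref{facts}(c).

So $j=2$. Suppose that $z\ge\frac1{11}$. Then the preceding block is plain, and \eqref{D} gives $d>z/2$ and $7e<4+z$. If the preceding switch has exponent at least $2$, then by \eqref{A},
\[
e\ge e_0+S_0=2e_0+z>\tfrac12(1+z)+z .
\]
Together with $7e<4+z$, this forces $z<\frac1{19}$. So the exponent is $1$, and the preceding block has $e_0=e$, $S_0=e+z$ and $z_0\le q_0-2S_0=-(d+z)$. Apply Lemma \ref{facts}(c) to that block. The first alternative gives $S_0<\frac52z<-2z_0$, contrary to Lemma \ref{facts}(a). The second gives $e>6d+3z$, that is, $1>11d+6z>\frac{23}2z$. This is also a contradiction, and the claim is proved.

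\begin{claim}
We have $n-1\le h$ and $\Lambda'-2ne=q-1-(n-1)d$.
\end{claim}
If $n-1\ge h+1$, then \eqref{D2} gives $h>(N-1)(q+1)+(2N-1)d$, and then \eqref{D} gives $q>N-1$. For $N\ge4$ this contradicts $q<\frac{N^2-1}{2N-3}$. For $N=3$ it gives $h>6$, contradicting the first claim. So $n-1\le h$ and $y'\ge q-1$. As $q>\frac32$ and $d<\frac13$, the last term of \eqref{surplus} vanishes.

\medskip\noindent\textbf{Case 3:} $N=3$.
By the claims and \eqref{D}, $\Lambda'-2ne\ge q-1-6d>\frac12(1-5d)>\frac6{77}$.

\medskip\noindent\textbf{Case 4:} $N\ge5$.
By \eqref{D}, $h<\frac{N^3+1}{2N-3}\le N^2-2N+3$; the last inequality is equivalent to $(N-5)(N^2-2N+2)\ge0$. Since $h$ is an integer, $h\le N^2-2N+2$, and
\[
2(\Lambda'-2ne)>N-2+(3N-2-2h)d\ge(N-2)\big(1-(2N-3)d\big)\ge\eta .
\]

\noindent\textbf{Case 5:} $N=4$.
Now $2+5d<q<3$ and $n-1\le h\le12$, and $\Lambda'-2ne>1-(n-6)d$. This is at least $\eta$ if $n\le11$. Call the block exceptional if $n\in\{12,13\}$. Then $11\le h<4q+5d<5q-2$, so $q>2.6$. As $d<\frac15$, an exceptional block has
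\[
\gamma>1+\frac{1-(n-6)d}{n(1+d)}>\frac{38}{39}.
\]
It suffices to find a gain of $1.04$ in the next one or two blocks.

We have $q+11<e'<q+12.2$, $q-1\le y'\le q$, and $-z'=q-1+d$ with $0<d<\frac{q-1}{10}$. In particular $7y'+4z'<3q+4<S'$. Passing to the next block and dropping primes, we obtain
\[
\frac e{10}<y<\frac e4,\qquad -1.1y<z<0,\qquad 7y+4z<S .
\]
This second block is plain by \eqref{dbl}, and $n\le j$ by Lemma \ref{plain}. If $2\le n<j$, then \eqref{plainL} gives $\gamma\ge1.05$. If $n=j$, then $n\ge4$ by \eqref{nj}, and $\gamma\ge1+\frac{(n-2.1)y}{ne}>1.04$.

If $n=1$, then $\gamma\ge1$ and we pass to the third block. By \eqref{plainrec} it has $z>0$ and $y>\frac{39}{40}e$. Suppose that it is plain. Its exponent is not $1$, for the next marker would then have length greater than $3S>5e$, contrary to \eqref{A}. Either $y'>0$, or $n\ge3$ and $(y')^-<y+e/3$ by \eqref{ylow}. In both cases \eqref{plainL} gives $\gamma\ge1.2$.

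Finally suppose that the third block is a doubling block, and scale it so that $S=1$. Then $e<\frac{40}{79}$, $2<q<5e<2.54$ and $-\frac15<d<\frac1{79}$. In particular it is not exceptional. By Case 1 we may assume $n>L$. Then \eqref{D} and \eqref{D2} give $n-1<\frac{13}3(q+d)$, so $n\le12$, and $y'>\frac23(q+d)-1$. By \eqref{surplus},
\[
\Lambda'-2ne>1-\tfrac{11}{79}-\tfrac1{15}>\tfrac34 .
\]
Since $2ne<12.2$, we get $\gamma>1.06$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Take the markers at which the blocks begin. Then $K_k$ is bounded by Lemma \ref{facts}(b), and $\Delta_k$ is the product of the first $k$ values of $D$. Group each exceptional block with the one or two blocks given by Lemma \ref{doubling}, and let every other block form its own group. By Lemmas \ref{plain}, \ref{stretch} and \ref{doubling}, every group has total gain at least $1$, and groups with total gain at least $1+\delta$ occur with bounded gaps, for some $\delta>0$. Therefore
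\[
\frac{\Delta_k}{S_k}\le\frac{\Delta_k}{\Lambda_k}=\frac1{\Lambda_0\gamma_0\cdots\gamma_{k-1}}
\]
tends to $0$ exponentially.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Unique ergodicity holds by \cite{Bo}. Proposition \ref{decay} and Lemma \ref{eigen} give an irrational continuous eigenvalue. The rest follows from Theorem \ref{two}, whose proof is independent of this section.
\end{proof}

\section{Subshifts with $C<2$ and an irrational eigenvalue}

\begin{theorem}\label{two}
Let $X$ be an infinite minimal subshift with $C<2$ which has an irrational continuous eigenvalue. Then the map from $X$ to its maximal equicontinuous factor is a measurable isomorphism.
\end{theorem}

We will put a shift-invariant total order on almost every fiber. Ergodicity then forces the fibers to be points.

\begin{proof}
For some $\epsilon>0$ we have $p(q)\le(2-\epsilon)q$ for all large $q$. If $q$ is large and $s\ge2$ on $[q,q')$, it follows that $q'\le2q/\epsilon$. Lemma \ref{exists} therefore gives a constant $R$ and simple markers $w_k$ whose lengths satisfy $q_k<q_{k+1}\le Rq_k$, with $q_0$ as large as we wish. Their return words $u_k,v_k$ have length at most $2q_k$. Each $w_k$ is a suffix of $w_{k+1}$, so $w_{k+1}$-cuts are $w_k$-cuts. Moreover,
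\begin{equation}\label{runs}
u_k\text{ and }v_k\text{ do not both have runs of length at least }(R+1)q_k .
\end{equation}
Indeed, removing one return word from each of two such runs would leave right-special words of $X_{w_k}$ of length at least $q_{k+1}-q_k$, and Lemma \ref{RS} would give $s(q_{k+1})\ge2$.

Since $X$ is totally disconnected, an eigenfunction of modulus one can be written as $\exp(2\pi ig)$ with $g:X\to\mathbb R$ continuous. The function $f=g\circ\sigma-g$ takes values in $\theta+\mathbb Z$, with $\theta$ irrational, and so is locally constant. After composing $g$ with a power of $\sigma$ and increasing $q_0$, we may assume that $f(x)$ depends only on $x_{[-q_0,0]}$. The sum of $f$ over a $w_k$-tile then depends only on its type; call the two sums $f(u_k)$ and $f(v_k)$. They are nonzero because $\theta$ is irrational, and have opposite signs because $g$ is bounded. So the vectors
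\[
(|u_k|,f(u_k))\qquad\text{and}\qquad(|v_k|,f(v_k))
\]
form a basis of a lattice $\Gamma_k\subset\mathbb R^2$.

For $x\in X$, let $G_k^x:\mathbb R\to\mathbb R$ equal $g(\sigma^tx)$ at each $w_k$-cut $t$ of $x$ and be affine between consecutive cuts. Its graph is a broken line whose edges are translates of the two basis vectors. The vertices lie in a single coset $\pi_k(x)\in\mathbb R^2/\Gamma_k$. The map $\pi_k$ is continuous and $\pi_k(\sigma x)=\pi_k(x)-(1,0)$. Hence $\pi_k$ factors through the map $\pi:X\to Z$ to the maximal equicontinuous factor.

Call a pair $(x,y)$ \textbf{separated} if $\pi(x)=\pi(y)$ and, for each $M$ and all sufficiently large $q$, the sequences $x,y$ agree on no interval of length $q$ inside $[-Mq,Mq]$.

\begin{claim}
If $(x,y)$ is separated, then for all large $k$ the function $G_k^x-G_k^y$ has no zero in $[0,1]$, and its sign there does not depend on $k$.
\end{claim}

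The graphs of $G_k^x$ and $G_k^y$ run along the edges of the same planar grid. If they meet at time $t$, then they share a vertex within time $2q_k$ of $t$. That vertex is a common cut, before which both sequences read $w_k$. So for each $M$ and all large $k$, the function $G_k^x-G_k^y$ has no zero in $[-Mq_k,Mq_k]$.

Let $I'\subset I$ be the intervals centered at $0$ with radii $(R+3)q_{k+1}$ and $(R+5)q_{k+1}$. For large $k$, both $G_k^x-G_k^y$ and $G_{k+1}^x-G_{k+1}^y$ have constant sign on $I$. Suppose that the signs differ, and put $\psi^x=G_k^x-G_{k+1}^x$. Exchanging $x$ and $y$ if necessary, we have
\begin{equation}\label{psi}
\psi^x<\psi^y\quad\text{on }I .
\end{equation}
On a $w_{k+1}$-tile, $\psi^x$ is a translate of one of two functions, determined by the type of the tile. The same two functions serve for $\psi^y$. Every $w_{k+1}$-tile which meets $I'$ lies in $I$.

Choose a type whose function has the largest maximum. By \eqref{psi}, no tile of $x$ of that type meets $I'$. So all tiles of $x$ meeting $I'$ have one type. Using the smallest minimum, we see that the same is true of $y$. By \eqref{runs} at level $k+1$, the two types are equal. But then \eqref{psi} fails at a point of $I'$ where $\psi^x$ attains the maximum for this type. The claim is proved.

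Disintegrate $\mu$ over $Z$ into measures $\mu_\zeta$, and let $\nu=\int\mu_\zeta\times\mu_\zeta\,d\zeta$. This measure is invariant under $\sigma\times\sigma$. By the ergodic theorem, for $\nu$-almost every $(x,y)$ with $x\ne y$, the set $\{t:x_t\ne y_t\}$ has a positive density in each direction. Its gaps in $[-Mq,Mq]$ then have length $o(q)$. So $\nu$-almost every pair is equal or separated.

Write $y\prec x$ if $G_k^y(0)<G_k^x(0)$ for all large $k$. This is a Borel strict partial order on $X$. Note that $G_k^{\sigma x}(0)=G_k^x(1)$. By the claim, $\nu$-almost every pair is equal or comparable, and its order is preserved by $\sigma\times\sigma$. The function
\[
H(x)=\mu_{\pi(x)}\{z:z\prec x\}-\mu_{\pi(x)}\{z:x\prec z\}
\]
is therefore invariant, and so is constant almost everywhere. If $y\prec x$ and $\pi(x)=\pi(y)$, then transitivity gives
\[
H(x)-H(y)\ge\mu_{\pi(x)}\{z:y\preceq z\preceq x\}.
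\]
Thus, for almost every $\zeta$, three points chosen independently according to $\mu_\zeta$ almost surely cannot be labeled so that $y\preceq z\preceq x$ and $y\ne x$. Since they are almost surely totally ordered, they almost surely coincide. So $\mu_\zeta$ is a point mass, and $\pi$ is a measurable isomorphism.
\end{proof}

\section{Weak mixing subshifts with $C=C_N$}

\begin{theorem}\label{sharp}
For each integer $N\ge2$ there is an infinite, minimal, uniquely ergodic, weak mixing subshift with $c=1+\frac1N$ and $C=C_N$. There is also one with $c>\frac43$ and $C<\frac53$, so Theorem \ref{main} is false for $N=2$.
\end{theorem}

Our examples are defined by binary words $a_k,b_k$, where $a_{k+1},b_{k+1}$ are concatenations of $a_k,b_k$. The subshift $X$ consists of the sequences all of whose subwords occur in some $a_k$. The recursions are primitive, so $X$ is minimal. Let $Y_k$ be the subshift defined by the recursion from level $k$ on, with $a_k,b_k$ regarded as letters.

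In this section the recursion is a composition of replacements $(u,v)\mapsto(u,v^nu)$, starting from the two letters. Just before such a replacement, all runs of $v$ have exponent $n$ and $uu$ occurs. The proof of Lemma \ref{step} then shows inductively that the replacements are steps, starting from the empty marker. The markers are right-special and arbitrarily long, so $X$ is infinite. By Remark \ref{converse}, its complexity is given by \eqref{formula}.

We rule out eigenvalues by the necessary condition of Host \cite{Ho}, in the following form.

\begin{lemma}\label{host}
Suppose that $|a_k|\to\infty$ and that $a_ka_k$ occurs in every word of $X$ of length $M|a_k|$, for a constant $M$. Then $\lambda^{|a_k|}\to1$ for every measurable eigenvalue $\lambda$.
\end{lemma}
\begin{proof}
Let $\phi$ be an eigenfunction of modulus one. Given $\epsilon>0$, choose $\phi'$ depending on finitely many coordinates with $\|\phi-\phi'\|_2<\epsilon$. For large $k$ we have $\phi'\circ\sigma^{|a_k|}=\phi'$ on a set of measure at least $\frac1{2M}$. Integrating over this set gives $|\lambda^{|a_k|}-1|\le2\epsilon\sqrt{2M}$.
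\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}]
Write $S_k=|a_k|$ and $L_k=|b_k|$, and let $e_k$ now denote the value of $e$ at the marker with return words $a_k,b_k$. In both constructions $a_ka_k$ occurs in $a_{k+2}$ and in $b_{k+2}$, whose lengths are $O(S_k)$. So Lemma \ref{host} applies. Unique ergodicity will follow from $C<3$.

For the first assertion, take $a_0=0$, $b_0=1$ and
\[
a_{k+1}=b_ka_k^{N-2},\qquad b_{k+1}=a_k^Na_{k+1}.
\]
Up to conjugation of words, this is the substitution $\tau_{N-1,2N-1}$ of \cite{CP1}. It consists of $N-2$ steps with exponent $1$ and one step with exponent $N$. We have $L_{k+1}-2S_{k+1}=-(L_k-2S_k)$, and hence
\[
S_{k+1}=NS_k-(-1)^k,\qquad e_{k+1}=e_k+(N-1)S_k,\qquad e_k=S_k+O(1).
\]
The step with exponent $N$ is taken at length $S_k+S_{k+1}-e_k=NS_k+O(1)$, and its peak is $(2N-1)S_k+O(1)$. Since $2N-1<N^2$, these intervals are eventually disjoint. On the $k$th one $E$ rises linearly from $e_k$ to $e_{k+1}$, and between them it is constant. Therefore $c=1+\frac1N$ and $C=1+\frac N{2N-1}$. If $\lambda$ is an eigenvalue, then $\lambda^{S_{k+1}-NS_k}\to1$ by Lemma \ref{host}, so $\lambda=1$.

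For the second assertion, take $a_0=0$, $b_0=10$ and
\[
g_k=b_ka_k,\qquad h_k=a_k^2g_k,\qquad a_{k+1}=h_k^2g_k^5,\qquad b_{k+1}=g_k^7a_{k+1}.
\]
The steps have exponents $1,2,2,1,1,1,1,7$. We have
\[
S_{k+1}=11S_k+7L_k,\qquad L_{k+1}=18S_k+14L_k,\qquad e_{k+1}-e_k=S_{k+1}-S_k .
\]
So $e_k/S_k\to1$ and $L_k/S_k\to\xi=(3+\sqrt{513})/14=1.8321\ldots$ In units of $S_k$, the intervals on which $E$ rises tend to
\[
[1+\xi,\ 2+\xi],\qquad[2+2\xi,\ 5+3\xi],\qquad[7+7\xi,\ 13+13\xi],
\]
and across them $E$ passes from $1$ to $2$, then to $5+\xi$, then to $11+7\xi$. Comparing $E(\ell)/\ell$ at the six endpoints gives
\[
c=1+\frac{5+\xi}{7+7\xi}=1.344\ldots>\frac43,\qquad C=1+\frac{5+\xi}{5+3\xi}=1.650\ldots<\frac53 .
\]

Here $S_0=1$, $S_1=25$ and $S_{k+2}=25S_{k+1}-28S_k$. By induction $S_k$ is coprime to $28$ and to $S_{k+1}$. Let $\exp(2\pi i\theta)$ be an eigenvalue, and let $\epsilon_k$ be $\theta S_k$ minus the nearest integer. Then $\epsilon_k\to0$, so the integer $\epsilon_{k+2}-25\epsilon_{k+1}+28\epsilon_k$ is eventually zero. Both roots of $t^2-25t+28$ exceed $1$, so $\epsilon_k$ is eventually zero. By coprimality, $\theta\in\mathbb Z$.
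\end{proof}

\begin{remark}
Theorem \ref{main} applies to subshifts with $C$ arbitrarily close to $\frac85$. Repeat periodically the plain blocks with $(j,n)=(3,2)$, then $(2,2)$, then $M$ copies of $(3,3)$, with $M$ large and odd. By \eqref{plainrec}, $y$ and $z$ are eventually positive, and $(y+z)/S$ is bounded below for fixed $M$. As $M\to\infty$, the eventual values of $(y,z)/S$ at the first three blocks of a period tend to $(0,0)$, $(\frac13,0)$ and $(0,\frac15)$. During the remaining blocks $y+z$ is constant and $S$ grows geometrically. Substituting in \eqref{formula} gives $c>\frac54$ and $C<\frac85$, with $C\to\frac85$ as $M\to\infty$.
\end{remark}

\section{A subshift with $p(q)=2q$ and mixed spectrum}

\begin{theorem}\label{rote}
There is a minimal, uniquely ergodic subshift with $p(q)=2q$ for all $q\ge1$ which has an irrational continuous eigenvalue and does not have discrete spectrum.
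\end{theorem}

Sequences of complexity $2q$ were studied by Rote \cite{Ro}. In our example both return words have very long runs, which is what \eqref{runs} forbids when $C<2$.

\begin{proof}
Let $m_k=10^{(k+1)^2}$, $a_0=0$, $b_0=1$ and
\[
a_{k+1}=b_k^{m_k+1}a_k^{m_k},\qquad b_{k+1}=a_kb_ka_{k+1}.
\]
We first compute the complexity, omitting the index $k$ from $a,b,m$. Points of $Y_k$ can be regrouped as concatenations of $a^mb^{m+1}$ and $a^{m+1}b^{m+2}$. So the right-special words of $Y_k$ ending in $b$ are exactly the nonempty suffixes of $a^mb^{m+1}$. Those ending in $a$ are suffixes of the right-special word $b^{m+1}a^m$, or end in that word. This word occurs exactly at the ends of the level $k+1$ tiles. Its return words are $b^{m+1}a^m$ and $ab^{m+2}a^m$, whose barred versions are $b^{m+1}a^m$ and $b^{m+1}a^{m+1}b$.

It follows by induction that $w_k=a_1\cdots a_k$ is a marker with return words $a_k,b_k$ and derived subshift $Y_k$. The words $a^mb^{m+1}$ and $b^{m+1}a^m$ both have length $|a_{k+1}|$. Lemma \ref{RS} then shows inductively that there are exactly two right-special words of each length in $(|w_k|,|w_{k+1}|]$, and that all longer ones end in $w_{k+1}$. Hence $p(q)=2q$, and $X$ is uniquely ergodic.

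In Lemma \ref{eigen} we have $\Delta_k=1$, $K_k=2m_k+3$ and $S_k\ge m_0\cdots m_{k-1}$. The series converges, so $X$ has an irrational continuous eigenvalue.

Put $P_k=|a_k|+|b_k|$, so that $|b_k|-|a_k|=P_{k-1}$ for $k\ge1$. A \textbf{$k$-column} is the sequence of letters of $a_k$, or of $b_k$, at the positions in one residue class modulo $P_{k-1}$. It has between $m_{k-1}$ and $m_{k-1}+2$ letters. Suppose that we read a power of $\omega\in\{a_k,b_k\}$ along a progression whose difference is congruent to $\pm P_{k-1}$ modulo $|\omega|$. We then see a succession of $k$-columns, possibly reversed, of which only the first and last can be incomplete.

Let $\kappa_k$ be the least frequency of either letter in any $k$-column. Clearly $\kappa_1>0$. Since $P_k\equiv P_{k-1}$ modulo $|a_k|$ and $P_k\equiv-P_{k-1}$ modulo $|b_k|$, a $(k+1)$-column consists of complete $k$-columns and at most $4(m_{k-1}+1)+1\le5m_{k-1}$ other letters. So $\kappa_{k+1}\ge(1-5m_{k-1}/m_k)\kappa_k$, and $\kappa=\inf_k\kappa_k$ is positive.

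Let $k\ge1$, put $A=m_k|a_k|$, and let $t\in[A/2,A]$ be an integer. Every $w_{k+1}$-tile has length at most $3A$ and ends in $b_k^{m_k+1}a_k^{m_k}$. Translation by $t$ carries the last $t$ positions of this power of $b_k$ to the first $t$ positions of the power of $a_k$. Split these positions into classes modulo $|a_k|$, each of size at least $m_k/2$. Along a class, the letter in the power of $a_k$ is constant. Since $|a_k|\equiv-P_{k-1}$ modulo $|b_k|$, at least half of the corresponding letters in the power of $b_k$ lie in complete $k$-columns. Each tile thus contributes at least $\kappa t/2$ disagreements, and
\[
\mu\{x:x_0\ne x_t\}\ge\kappa/12 .
\]
This holds on arbitrarily long intervals of $t$. If $X$ had discrete spectrum, the orbit of the function $x\mapsto x_0$ would be precompact in $L^2(\mu)$, and the set of $t$ with $\mu\{x:x_0\ne x_t\}<\kappa/12$ would have bounded gaps. So $X$ does not have discrete spectrum.
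\end{proof}

\end{document}
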